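# A short proof of the Frattini radical theorem for Banach Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kissin, Shulman and Turovskii proved that four different preradicals of Banach Lie algebras generate the same radical, the Frattini radical. Their proof rests on a theorem from two earlier papers: a closed maximal subalgebra of finite codimension contains a closed ideal of finite codimension. We prove that theorem in about a page, using a dimension count and Engel's theorem. We then deduce the full Frattini radical theorem and the descriptions of Frattini-semisimple and Frattini-free algebras. We also give a counterexample to their statement about the square of the strong Frattini preradical.

## 1. Statement and background

All Lie algebras are complex, and "maximal" means maximal proper. For a Banach Lie algebra $L$, consider four families:

- $\Gamma_1(L)$: the proper closed subalgebras of finite codimension;
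- $\Gamma_2(L)$: the proper closed ideals of finite codimension;
- $\Gamma_3(L)$: the maximal members of $\Gamma_1(L)$;
- $\Gamma_4(L)$: the maximal members of $\Gamma_2(L)$.

A subspace containing a closed subspace of finite codimension is closed. So the members of $\Gamma_3(L)$ are maximal among all subalgebras, and those of $\Gamma_4(L)$ among all ideals.

Let $P_i(L)$ be the intersection of the members of $\Gamma_i(L)$, with $P_i(L)=L$ if there are none. In [KST] these maps are denoted $P_{\mathfrak S},P_{\mathfrak J},P_{\mathfrak S^{\max}},P_{\mathfrak J^{\max}}$.

A *preradical* $R$ assigns to each $L$ a closed ideal $R(L)$, so that $f(R(L))\subseteq R(L')$ for every bounded homomorphism $f:L\to L'$ with dense range. It is

- *balanced* if $R(I)\subseteq R(L)$ for every closed ideal $I$ of $L$;
- *upper stable* if $R(L/R(L))=0$;
- *lower stable* if $R(R(L))=R(L)$.

A *radical* is a preradical with all three properties. Write $\operatorname{Sem}R=\{L:R(L)=0\}$.

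Put $P_i^0(L)=L$ and $P_i^{\alpha+1}(L)=P_i(P_i^\alpha(L))$, taking intersections at limit ordinals. This decreasing series stabilizes. Let $P_i^\circ(L)$ be its final value, and $r_i(L)$ the first ordinal at which that value is reached.

The main theorem of [KST] is the following. It comprises Theorems 7.3, 7.6 and 7.8 there, together with the strict inclusions at the end of Section 7.

**Theorem A.**

**(a)** Each $P_i$ is a balanced, upper stable preradical.

**(b)** $P_1(L)\subseteq P_2(L)\subseteq P_3(L)\subseteq P_4(L)$. If $\Gamma_1(L)\ne\varnothing$, then $P_4(L)\ne L$.

**(c)** The four maps $P_i^\circ$ coincide, and their common value $\mathcal F$ is a radical.

**(d)** $r_1(L)\le r_2(L)\le r_3(L)\le r_4(L)$.

**(e)** $\operatorname{Sem}P_4\subsetneq\operatorname{Sem}P_3\subsetneq\operatorname{Sem}P_2\subsetneq\operatorname{Sem}P_1\subsetneq\operatorname{Sem}\mathcal F$.

The difficulty lies in the next result, which [KST] quotes without proof.

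**Theorem B.** Every $M\in\Gamma_3(L)$ contains a closed ideal of $L$ of finite codimension.

### Previous work

The only earlier proof of Theorem A that I know is the one in [KST]. It has three ingredients:

1. Theorem B, the main result of [KST2], which continues [KST1]. Kissin [K] had treated codimension one.
2. The general theory of radicals developed in Sections 3–5 of [KST].
3. For (e), two special operators, one of them Read's operator without invariant subspaces.

The paper [KST1] obtains invariant subspaces under conditions of the form $L=M+[M,L]$, and the use of this condition should be credited to it. Earlier, Omori and de la Harpe [OH] obtained ideals of finite codimension through the theory of infinite primitive Lie algebras. The idea that bounded spectra exclude such algebras goes back at least to them. My descriptions of the methods of [KST1] and [OH] are from memory, and I have not compared my argument line by line with those papers or with [KST2]. No result from any of these sources is used below.

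### What is new

The main contribution is the short proof of Theorem B. A dimension count shows that $L=M+[M,L]$ holds automatically unless $M$ is itself an ideal (Lemma 1). Under that condition, the problem reduces to the nilpotence of finitely many commuting operators (Lemma 2). The only Lie theory needed is Engel's theorem. I claim this route to Theorem B, and not priority for either lemma taken alone.

In addition, one universal property replaces the general radical theory, and multiplication operators replace the two special operators. The routine arguments for (a), (b), (d), the two finite-dimensional examples in (e), and Section 4 follow [KST] in outline. The counterexample in Section 5 appears to be new.

## 2. Proof of Theorem B

**Lemma 1.** Let $M$ be a maximal subalgebra of finite codimension in a Lie algebra $L$. Then $M$ is an ideal or $L=M+[M,L]$.

*Proof.* Suppose that $M+[M,L]$ lies in a hyperplane $H$. By the Jacobi identity,
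$$S=\{x\in L:[x,H]\subseteq H\}$$
is a subalgebra. Since $[M,L]\subseteq H$, it contains $M$, and the bracket induces a linear map
$$L/M\longrightarrow\operatorname{Hom}(H/M,\,L/H)$$
with kernel $S/M$. The target has dimension $\dim(L/M)-1$, so $S\ne M$. By maximality $S=L$, that is, $H$ is an ideal. By maximality again, $M=H$. ∎

We use Engel's theorem in this form: a Lie algebra of nilpotent operators on a finite-dimensional space $W\neq0$ is strictly upper triangular in some basis. In particular, the ranges of its operators do not span $W$.

**Lemma 2.** Let a Lie algebra $L$ act by bounded operators on a normed space $X$. Let $M$ be a subalgebra of finite codimension with $L=M+[M,L]$. Then every finite-dimensional $M$-invariant subspace $E\subseteq X$ lies in a finite-dimensional $L$-invariant subspace.

*Proof.* Put
$$E_{-1}=0,\qquad E_0=E,\qquad E_{k+1}=E_k+LE_k\quad(k\ge0).$$
The identity $hxe=[h,x]e+xhe$ shows by induction that each $E_k$ is $M$-invariant. Thus only a finite-dimensional complement of $M$ in $L$ is needed to form $E_{k+1}$, and each $E_k$ is finite-dimensional. We must show that this sequence stabilizes.

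Set $V=L/M$, and form the usual associated graded space
$$G=\bigoplus_{k\ge0}G_k,\qquad G_k=E_k/E_{k-1},$$
where the direct sum is algebraic. Each $x\in L$ induces maps $G_k\to G_{k+1}$, which vanish if $x\in M$. So we get an operator $T_v$ on $G$ depending linearly on $v=x+M\in V$. The operators $T_v$ commute, because $[x,y]E_k\subseteq E_{k+1}$ has zero image in $G_{k+2}$. Consequently
$$N=\{v\in V:T_v\text{ is nilpotent}\}$$
is a subspace of $V$. We show that $N=V$.

Each $h\in M$ induces an operator $a_h$ on $V$, by the bracket, and an operator $A_h$ on $G$ preserving every $G_k$. They satisfy the Leibniz rule
$$A_hT_v=T_{a_hv}+T_vA_h.\tag{1}$$

*The subspace $N$ is invariant under $a_h$.* Exponentiating (1) on the finite-dimensional spaces $V$ and $G_k$ gives
$$T_{e^{ta_h}v}=e^{tA_h}T_ve^{-tA_h}.$$
Hence $e^{ta_h}N\subseteq N$. Differentiate at $t=0$.

*The operator $a_h$ is nilpotent on $V/N$.* Let $V^\lambda$ and $G^\mu$ be the generalized eigenspaces of $a_h$ and $A_h$. Every eigenvalue of $A_h$ on $G_k$ is an eigenvalue of $h$ on $E_k$. So, if $c$ is the norm of $h$ as an operator on $X$, then
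$$G=\bigoplus_{|\mu|\le c}G^\mu .$$
By (1),
$$(A_h-\lambda-\mu)^mT_v=\sum_{j=0}^m\binom mj\,T_{(a_h-\lambda)^jv}\,(A_h-\mu)^{m-j}.$$
Therefore $T_vG^\mu\subseteq G^{\mu+\lambda}$ for $v\in V^\lambda$, and $T_v^n=0$ as soon as $n|\lambda|>2c$. Thus $V^\lambda\subseteq N$ for every $\lambda\ne0$, which proves the assertion.

The hypothesis $L=M+[M,L]$ says that the ranges of the $a_h$ span $V$. The same then holds on $V/N$, so Engel's theorem gives $V/N=0$.

Finally, let $v_1,\dots,v_d$ be a basis of $V$. The space $G_k$ is spanned by the images of $G_0$ under products of $k$ of the operators $T_{v_1},\dots,T_{v_d}$. These operators commute and are nilpotent, so $G_k=0$ for large $k$. Then $E_k=E_{k-1}$ is $L$-invariant. ∎

**Proof of Theorem B.** If $M$ is an ideal, there is nothing to prove. Otherwise $L=M+[M,L]$ by Lemma 1. Let $L$ act on its Banach dual $L^*$ by
$$(x\varphi)(y)=-\varphi([x,y]).$$
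The annihilator $M^\perp$ is finite-dimensional and $M$-invariant. By Lemma 2 it lies in a finite-dimensional $L$-invariant subspace $E'\subseteq L^*$. The common kernel of the functionals in $E'$ is a closed ideal of finite codimension. It lies in $M$, because $M$ is closed and $M^\perp\subseteq E'$. ∎

## 3. Proof of Theorem A

If $I$ is a closed ideal of $L$, then so is $P_i(I)$. Indeed, $P_i(I)$ is invariant under all bounded automorphisms of $I$. Apply this to $e^{t\operatorname{ad}x}|_I$, for $x\in L$, and differentiate at $t=0$. In particular, every $P_i^\alpha(L)$ is a closed ideal of $L$.

**(a)** Let $f:L\to L'$ be a bounded homomorphism with dense range, and let $K\in\Gamma_i(L')$. For the preradical property it suffices to show that $f^{-1}(K)\in\Gamma_i(L)$. The map $L\to L'/K$ has dense range in a finite-dimensional space, so it is onto. This settles $i=1,2$.

For $i=3,4$, choose a closed ideal $J\subseteq K$ of finite codimension in $L'$, using Theorem B if $i=3$. The homomorphism $L\to L'/J$ is likewise onto. So the preimage of the maximal subalgebra or maximal ideal $K/J$ is maximal, as required.

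The images of the members of $\Gamma_i(L)$ belong to $\Gamma_i(L/P_i(L))$ and have zero intersection. So $P_i$ is upper stable.

To see that $P_i$ is balanced, let $I$ be a closed ideal and $K\in\Gamma_i(L)$. We need $P_i(I)\subseteq K$, and may assume $I\not\subseteq K$. For $i=1,2$ we have $I\cap K\in\Gamma_i(I)$, which suffices. The same holds for $i=4$, since then $I/(I\cap K)\cong L/K$.

For $i=3$ we use the classical Frattini argument. If $P_3(I)\not\subseteq K$, then $K+P_3(I)=L$, and hence $(I\cap K)+P_3(I)=I$. This is impossible, because a member of $\Gamma_3(I)$ containing $I\cap K$ contains both summands.

**(b)** The inclusion $P_1(L)\subseteq P_2(L)$ is trivial, and $P_2(L)\subseteq P_3(L)$ follows from Theorem B. Given $J\in\Gamma_4(L)$, choose $M\in\Gamma_3(L)$ containing $J$. The ideal $J+P_3(L)$ lies in $M$, so it equals $J$. Thus $P_3(L)\subseteq P_4(L)$.

If $\Gamma_1(L)$ is nonempty, then so is $\Gamma_3(L)$. By Theorem B so is $\Gamma_2(L)$, and hence so is $\Gamma_4(L)$.

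**(c)** By (b), for every Banach Lie algebra $A$ and every $i$,
$$P_i(A)=A\iff\Gamma_1(A)=\varnothing.$$
In particular $\Gamma_1(P_i^\circ(L))=\varnothing$. Moreover, $P_i^\circ(L)$ has the following universal property.

> If $\Gamma_1(A)=\varnothing$, then every bounded homomorphism $f:A\to L$ maps $A$ into $P_i^\circ(L)$.

Indeed, suppose $f(A)\subseteq P_i^\alpha(L)$. The preimage of any member of $\Gamma_i(P_i^\alpha(L))$ is a closed subalgebra of finite codimension in $A$, so it equals $A$. Hence $f(A)\subseteq P_i^{\alpha+1}(L)$, and transfinite induction proves the property.

It follows that $P_i^\circ(L)$ is *the largest closed subalgebra $A$ of $L$ with $\Gamma_1(A)=\varnothing$*. This description does not involve $i$, so the four maps coincide. It also shows that $\mathcal F$ is balanced and lower stable. The universal property, applied to the restriction of a homomorphism to $\mathcal F(L)$, shows that $\mathcal F$ is a preradical.

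For upper stability, let $B$ be the preimage in $L$ of $\mathcal F(L/\mathcal F(L))$. A closed subalgebra of finite codimension in $B$ contains $\mathcal F(L)$, because $\Gamma_1(\mathcal F(L))=\varnothing$. It then equals $B$, because $\Gamma_1(B/\mathcal F(L))=\varnothing$. So $\Gamma_1(B)=\varnothing$, and $B=\mathcal F(L)$.

**(d)** Let $i\le j$. If $P_i^\alpha(L)\subseteq P_j^\alpha(L)$, then (a) and (b) give
$$P_i^{\alpha+1}(L)\subseteq P_i(P_j^\alpha(L))\subseteq P_j^{\alpha+1}(L).$$
By induction, $\mathcal F(L)\subseteq P_i^\alpha(L)\subseteq P_j^\alpha(L)$ for all $\alpha$. Take $\alpha=r_j(L)$.

**(e)** The inclusions follow from (b) and $\mathcal F(L)\subseteq P_1(L)$. For strictness we use two observations.

**(S)** *If $L$ is solvable, then $\mathcal F(L)=0$.* A nonzero solvable Banach Lie algebra $A$ has $\overline{[A,A]}\ne A$. A closed hyperplane containing $\overline{[A,A]}$ belongs to $\Gamma_1(A)$.

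**(T)** *If $T$ is a bounded operator and $T-\lambda$ has dense range for every $\lambda\in\mathbb C$, then $T$ has no proper closed invariant subspace of finite codimension.* Otherwise, take for $\lambda$ an eigenvalue of the operator induced on the quotient.

Let $X=\mathrm L^1[0,1]$, regarded as a commutative Lie algebra. Observation (T) applies to multiplication on $X$ by any nonconstant polynomial $p$, since $p-\lambda$ has finitely many zeros. The four examples are as follows.

1. Let $L=\operatorname{span}\{x,y\}$ with $[x,y]=y$. Every line is a maximal subalgebra, and $\mathbb Cy$ is the only maximal ideal. So $P_3(L)=0\ne P_4(L)$.

2. Let $L$ be the three-dimensional Heisenberg algebra, with centre $Z=[L,L]$. If a maximal subalgebra $M$ did not contain $Z$, then $L=M+Z$ and $Z=[M,M]\subseteq M$, a contradiction. So $P_2(L)=0\ne P_3(L)$.

3. Let $L=\mathbb CD\ltimes X$, where $D$ is multiplication by $t$. The closed hyperplanes of $X$ belong to $\Gamma_1(L)$. By (T), every member of $\Gamma_2(L)$ contains $X$. So $P_1(L)=0\ne P_2(L)$.

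4. Let $L=C[0,1]\ltimes X$, where the commutative Lie algebra $C[0,1]$ acts by multiplication. Any $K\in\Gamma_1(L)$ contains a nonzero element $p$ of the infinite-dimensional space $t\,\mathbb C[t]\subseteq C[0,1]$. Since $K\cap X$ is invariant under $p$, (T) gives $X\subseteq K$. With (S), this gives $\mathcal F(L)=0\ne P_1(L)$. ∎

## 4. The structure theorems

The descriptions of semisimple algebras in [KST] now follow quickly.

A family of closed subspaces with a smallest member *has finite gaps* if every other member contains a member of finite nonzero codimension in it. A *finite-gap chain from $L$ to $I$* is a chain with finite gaps, with largest member $L$ and smallest member $I$, that is closed under intersections and closed sums. Such a chain has the following property.

**(G)** *If $A\subseteq L$ is a closed subspace and $A\not\subseteq I$, then $0<\dim A/(A\cap Y)<\infty$ for some member $Y$.*

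To see this, let $Z$ be the smallest member containing $A$, and take a member $Y\subsetneq Z$ of finite codimension in $Z$.

By a *2-step subideal* we mean a closed ideal of a closed ideal. Intersections of 2-step subideals are again 2-step subideals.

**Corollary C** ([KST, Theorem 8.6]). The following are equivalent.

1. $\mathcal F(L)=0$.
2. There is a finite-gap chain of 2-step subideals from $L$ to $0$.
3. There is a finite-gap chain of closed subalgebras from $L$ to $0$.
4. The family of all 2-step subideals of $L$ has finite gaps.
5. The family of all closed subalgebras of $L$ has finite gaps.

*Proof.* Assume 1. For each $\alpha<r_2(L)$, well-order $\Gamma_2(P_2^\alpha(L))$, and insert the intersections of its initial segments between $P_2^\alpha(L)$ and $P_2^{\alpha+1}(L)$. Delete repetitions. The result is a decreasing transfinite sequence of 2-step subideals from $L$ to $0$, with finite-dimensional successive quotients and with intersections at limit ordinals. This proves 2, which implies 3.

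By (G), 2 implies 4 and 3 implies 5. Each of 4 and 5 implies 1, because $\mathcal F(L)$ is a closed ideal with $\Gamma_1(\mathcal F(L))=\varnothing$. ∎

A finite-dimensional Lie algebra is *subsimple*, or primitive, if it has a maximal subalgebra containing no nonzero ideal. Say that $L$ is a *subdirect product* of Banach Lie algebras $L_\lambda$, with uniformly bounded brackets, if there is a bounded injective homomorphism from $L$ into their $\ell^\infty$-product whose coordinate maps are all onto.

**Corollary D** ([KST, Theorem 9.9]). For $i=2,3,4$, we have $P_i(L)=0$ if and only if $L$ is a subdirect product of finite-dimensional algebras that are, respectively, arbitrary, subsimple, or simple or one-dimensional.

*Proof.* Every factor of the stated type has $P_i=0$. For $i=3$ this holds because $P_3$ is an ideal contained in every maximal subalgebra. So "if" follows by applying the preradical property to the coordinate maps.

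Conversely, for $K\in\Gamma_i(L)$ let $J_K$ be the largest ideal of $L$ contained in $K$. It is closed and has finite codimension, by Theorem B when $i=3$. The quotient $L/J_K$ has the stated type. Passing to a quotient norm does not increase the norm of the bracket. The quotient maps have norm at most one, and their common kernel lies in $P_i(L)=0$. ∎

## 5. A statement of [KST] that is false

The strong Frattini preradical $\mathcal F_s(L)$ is the intersection of all closed ideals $I$ for which there is a finite-gap chain of closed *ideals* from $L$ to $I$. Theorem 8.25 of [KST] asserts that $\mathcal F_s(L)/\mathcal F(L)$ is commutative and that $\mathcal F_s(\mathcal F_s(L))=\mathcal F(L)$. That statement is not reproved here, because both assertions fail.

**Proposition E.** There is a Banach Lie algebra $L$ with $\mathcal F(L)=0$ such that $\mathcal F_s(L)$ is noncommutative and $\mathcal F_s(\mathcal F_s(L))\ne0$.

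*Proof.* Property (G) gives the following criterion. If a closed ideal $A$ of a Banach Lie algebra $B$ contains no closed ideal of $B$ of finite nonzero codimension in $A$, then $A\subseteq\mathcal F_s(B)$.

Make $X=\mathrm L^1[0,1]$ a commutative Banach algebra under
$$(f*g)(t)=\int_0^tf(s)g(t-s)\,ds.$$
Then $K=X\oplus X$ is a noncommutative solvable Banach Lie algebra under
$$[(f_1,g_1),(f_2,g_2)]=(0,\;f_1*g_2-f_2*g_1).$$
Since $t(f*g)=(tf)*g+f*(tg)$, the map $D(f,g)=(tf,tg)$ is a bounded derivation of $K$. Put $L=\mathbb CD\ltimes K$. By (S), $\mathcal F(L)=0$.

By (T), $K$ has no proper closed $D$-invariant subspace of finite codimension, so $K\subseteq\mathcal F_s(L)$. The chain $\{L,K\}$ gives the reverse inclusion. Hence $\mathcal F_s(L)=K$.

On the ideal $0\oplus X$ of $K$, the operator $\operatorname{ad}(1,0)$ is the Volterra operator $Qg=1*g$. Since $\|Q^n\|\le1/n!$, the operator $Q-\lambda$ is invertible for $\lambda\ne0$. The range of $Q$ contains $t\,\mathbb C[t]$, so it is dense. By (T) and the criterion, $\mathcal F_s(K)\supseteq0\oplus X\ne0$. ∎

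The error comes from [KST, Theorem 2.5(ii)]. It states that a noncommutative Banach Lie algebra with a proper closed subalgebra of finite codimension has a proper closed ideal of finite codimension invariant under all bounded derivations. The algebra $K$ and its derivation $D$ contradict this. Theorems A and B and Corollaries C and D are unaffected.
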